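# With $k\ge 2$ heads, nondeterminism is stronger than determinism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every $k\ge2$, some language is recognized by a two-way nondeterministic finite automaton with $k$ heads but by no two-way deterministic finite automaton with $k$ heads. Moreover, when an equivalent deterministic automaton with $k$ heads does exist, no recursive function bounds its size.

## 1 Introduction

Write $\mathrm{2DFA}_k$ and $\mathrm{2NFA}_k$ for two-way deterministic and nondeterministic finite automata with $k$ heads, and $(\mathrm{2DFA}_k)$ and $(\mathrm{2NFA}_k)$ for the corresponding classes of languages. Both hierarchies begin with the regular languages, both are strict [14], and their unions are $\mathbf L$ and $\mathbf{NL}$ respectively [8].

Kapoutsis [11] showed that, within each hierarchy, the descriptive trade-off between consecutive levels is non-recursive. His argument turns a separation of two classes into a statement about sizes. For the comparison *across* the hierarchies, the separation itself has been missing. Sudborough [20] proved in 1975 that $(\mathrm{2DFA}_k)=(\mathrm{2NFA}_k)$ for even one $k\ge2$ would imply $\mathbf L=\mathbf{NL}$, and the survey [10] records the question as open. We settle it on every level.

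**Theorem 1.1.** *For every $k\ge2$, $(\mathrm{2DFA}_k)\subsetneq(\mathrm{2NFA}_k)$, already over a binary alphabet.*

**Theorem 1.2.** *For every $k\ge2$, the descriptive trade-off from $\mathrm{2NFA}_k$s to $\mathrm{2DFA}_k$s is non-recursive.*

Theorem 1.1 does not separate $\mathbf L$ from $\mathbf{NL}$, since it leaves open a deterministic simulation with more heads.

The obstacle to a direct diagonalization is that the two models have the same number of configurations up to a constant factor, and the deterministic opponent chooses its constant last. Our proof is therefore indirect. Section 2 sets up the framework and gives an outline, and Sections 3, 4 and 5 present its three simulations. Three auxiliary lemmas are proved in the Appendix.

**Related work.** Nondeterminism is known to add power to one-way multihead automata [21], to reversal-bounded multihead automata [1], and to two-way one-counter automata [5, 7]. For one head, where only size can be gained, a recent preprint proves an exponential gap over growing alphabets [16]. The preprint [13] claims $\mathbf L\ne\mathbf{NL}$; as far as we know that claim has not been accepted, and we do not use it.

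Our overall plan is that of Paul, Pippenger, Szemerédi and Trotter for linear time [17]: assume a collapse, derive a speed-up, and diagonalize. Several ingredients are also borrowed. Reversible automata are obtained as in [18, 12, 15]. Lemma 2.3 is an effective variant of the memoryless computation of Burckel, Gioan and Thomé [4]; see also [6]. The test in Section 3 uses Behrend's carry-free digit vectors of equal norm [2], and borrows occupied memory as in catalytic computation [3]. Section 5 combines the "distinguished points" of cryptanalysis with Slepian–Wolf binning [19].

## 2 The framework

Fix $k\ge2$. Logarithms are to base 2. Constants in $O(\cdot)$ may depend on $k$ and on the fixed automata and machines under discussion.

### 2.1 Multihead automata

We use the model of [11]. The input lies between endmarkers $\vdash$ and $\dashv$, and all heads start on $\vdash$. In a step, the automaton reads the $k$ scanned symbols, changes state, and moves at most one head by one position. Heads cannot sense each other.

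A deterministic automaton is *reversible* if it has the following form.

- Each state $p$ has a fixed move $m(p)\in\mathbb Z^k$, which is zero or a unit move of one head.
- Each $k$-tuple $\sigma$ of symbols has a permutation $\delta_\sigma$ of the states. Reading $\sigma$ in state $p$, the automaton enters $p'=\delta_\sigma(p)$ and performs $m(p')$.
- On every input, the run stays on the tape and ends. It ends at the first positive time when all heads are on $\vdash$ and the state is one of two designated states, meaning accept and reject.

The first two conditions make a step a bijection on configurations, whatever is written on the two-way infinite tapes scanned by the heads.

**Lemma 2.1.** *Every $\mathrm{2DFA}_k$ has a reversible equivalent with $k$ heads.*

### 2.2 Removing nondeterminism

Measure descriptions by any computable size for which the finitely many descriptions up to a given size can be listed. The trade-off in Theorem 1.2 is *recursive* if, for some recursive $f$, every $\mathrm{2NFA}_k$ of size $s$ that has an equivalent $\mathrm{2DFA}_k$ has one of size at most $f(s)$.

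Theorem 1.2 follows from Theorem 1.1 by the method of [9, 11]. Given such an $f$, we could enumerate the $\mathrm{2NFA}_k$s that have no equivalent $\mathrm{2DFA}_k$: for each candidate of size at most $f(s)$, search for an input on which it errs.

By [11, Section 3], from a Turing machine we can compute an always halting $\mathrm{2DFA}_2$ that looks only at the length of its input. It accepts nothing if the machine loops on its own code, and it accepts all sufficiently long strings otherwise. Run this automaton and, if it rejects, run a fixed witness of Theorem 1.1. The language of the resulting $\mathrm{2NFA}_k$ is that of the witness in the first case, and is cofinite in the second. So the looping machines would be enumerable, which is false.

### 2.3 Programs

A *machine* is a deterministic Turing machine with one binary tape, which initially holds an argument followed by zeros. It may ask a Boolean oracle about a string written at the start of the tape. Arguments and queries are preceded by their lengths in a self-delimiting binary code. A *program* is the code of a machine followed by an argument. A program is *$s$-bounded on* an oracle $X$ if it halts, uses at most $s$ cells, and asks only queries of length at most $\sqrt s$.

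We count cells up to an additive $O(\log s)$. At this price a machine can carry a *scratch area* along with its head, which gives it the following standard abilities.

- It has random access to its other cells and can permute a constant number of fields in place. Thus it can assemble a query from fields without copying them.
- It can compute any bit of a sum or product in the scratch area.
- Suppose the bits of a number $D$ can be computed without reading a certain field. The schoolbook algorithms then add $D$ to the field in place. For $D>0$ they also replace the field by its quotient and remainder on division by $D$, at a cost of $O(1)$ cells, and undo this replacement.

A universal machine runs an $s$-bounded program $\pi$ in $s+O(|\pi|+\log s)$ cells.

**Lemma 2.2.** *A finite control with $k$ counters, each ranging over $[0,2^b)$ and testable for both extremes, can determine $b$ and simulate a fixed machine on $(k-1)b-O(\log b)$ cells. Between simulated steps the last counter is zero. Any $b/2$ of the simulated cells can be brought to the low-order bits of the first counter.*

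**Lemma 2.3.** *Let $f:\{0,1\}^n\to\{0,1\}^n$. With one spare cell, a field holding $v$ can be made to hold $f(v)$ by $O(n^2)$ assignments, each setting one bit to a function of the current contents. These functions are computable in space $O(n)$, given access to $f$.*

### 2.4 Proof outline

Until the end of Section 5 we assume, for all alphabets, that

$$(\mathrm{2NFA}_k)=(\mathrm{2DFA}_k).\tag{H}$$

Refuting (H) suffices, because a fixed-length binary encoding of the alphabet preserves membership and non-membership in both classes.

Nondeterminism enters in just one way. A nondeterministic automaton can read certain labels that a deterministic head cannot tell apart while the other heads scan blanks. We apply (H) to two automata that exploit this, and argue in three steps.

1. Every computation in space $s$ can be rearranged, using $O(\log s)$ more cells, so that a constant fraction of its memory is empty whenever it consults its oracle. As a consequence, polynomial time is contained in space $n^\varepsilon$.
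2. Consider a machine with $s$ cells and $k$ registers of $a$ bits, which it can only read, increment and decrement. It can be simulated in $s+(k-1)a+O(\log s)$ cells, with a suitable oracle. So one register comes for free.
3. Conversely, for every constant $C$, such a machine can simulate a rearranged computation that uses $s+(k-1)a+C\log s$ cells.

For large $C$, the machine of step 3 can simulate its own simulation and give the opposite answer.

### 2.5 Hidden labels

Let $M$ be reversible with $q$ states, over an alphabet that contains a blank. In a *blind visit* to a word $w$, one head steps into $w$, and $M$ runs until that head steps out, with all other heads being fed blanks.

By reversibility, no pair of a state and a position in $w$ occurs twice during the visit. So the visit ends within $q|w|$ steps. Its *effect* consists of the exit state, which determines the exit side, and the displacement of the other heads. Two words of equal length are *twins* if their effects agree for every head and every entering state. Replacing a factor of a word by a twin produces a twin of that word. Put $U=(q+2)!$.

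**Lemma 2.4.** *Fix a nonempty word $g$, a head, and an entering state. For $\lambda\ge1$, the exit state of the blind visit to $g^{\lambda U}$ is independent of $\lambda$, and the displacement is an affine function of $\lambda$.*

*Proof.* On infinitely many copies of $g$, observe the moments when the head passes from one copy to another. The state at each such moment determines the effect up to the next one. By reversibility, these states repeat with a period of at most $q$.

If the head ever returns to the entry side, it does so without going beyond $q+1$ copies, and the effect is independent of $\lambda$. Otherwise it advances by some $j\in[1,q]$ copies per period, and $U$ additional copies cost exactly $U/j$ additional periods. ∎

**Lemma 2.5.** *For every finite set of labels there is a nondeterministic finite-state routine, the* probe, *with the following property. For every $M$ there are pairwise twin, blank-free words $g_\alpha$, one for each label $\alpha$. When a head on $g_\alpha$ probes for a label $\beta$, a second head is displaced by $0$, $U$ or $-U$, and $0$ is possible if and only if $\beta=\alpha$. Meanwhile the second head stays within distance $3U$ of its start.*

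*Proof.* Consider the words
$$\#1^{\lambda_1U}\#1^{\lambda_2U}\#\cdots\#1^{\lambda_tU}\#\qquad(\lambda_j\ge1).$$
By Lemma 2.4, their exit states do not depend on the $\lambda_j$, and their displacements are affine in the $\lambda_j$. A visit enters each block at most $q$ times. Hence the tuple of coefficients of $\lambda_j$, over all heads and entering states, lies in a finite set independent of $t$.

For large $t$, two indices $1<i<j$ have the same tuple. Let $w^+$ have $\lambda_i=\lambda_j=2$, let $w^-$ have $\lambda_i=1$ and $\lambda_j=3$, and let all other multipliers be 1. These two words are twins.

The word $g_\alpha$ starts with a special symbol and has one delimited slot for each label. Slot $\alpha$ holds $w^+$ and all other slots hold $w^-$. To probe for $\beta$, choose any block of slot $\beta$ and advance the second head by its length. Then move the second head back twice by the length of the first block. ∎

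We call the words $g_\alpha$ *gadgets*. Appending copies of $\#$ gives them any larger common length.

## 3 The first simulation

Put $\theta=1-1/k$.

**Proposition 3.1.** *Assume (H). There is a machine $A$ such that the following holds for all large $s$ and all programs $\pi$ with $|\pi|\le\sqrt s$. Let $\pi^*$ be $A$ with argument $(s,\pi)$. If $\pi$ is $s$-bounded on $X$, then $\pi^*$ is $(s+O(|\pi|+\log s))$-bounded on $X$ and gives the same answer. Moreover, $\pi^*$ retains its argument, and it makes queries only when its head and all its nonzero cells are among the first $\theta s$ cells.*

We encode $\pi$ and $X$ in an input for a fixed $\mathrm{2NFA}_k$ $N_1$. Then $A$ simulates a reversible equivalent $M$ of $N_1$. The input uses gadgets chosen for $M$, but the definition of $N_1$ does not depend on $M$.

**The input.** Choose $b=s/(k-1)+O(|\pi|+\log s)$ large enough for Lemma 2.2 to accommodate the universal machine running $\pi$, together with additional scratch. Let $\ell=\lceil3\sqrt{kb}\rceil$. Combine $\pi$ and the relevant part of $X$ into one table $X':\{0,1\}^\ell\to\{0,1\}$, by tagging and padding addresses.

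Let $t=2\ell+2$, and let $B$ be the least power of two exceeding $b$. For an address $p$ and a bit $\beta$, let $e(p,\beta)\in\{0,1\}^t$ be the string $p\beta$ followed by its complement. These strings are distinct and all have $\ell+1$ ones. Put
$$E(p,\beta)=\sum_{j=1}^t e(p,\beta)_jB^j .$$

The input is a *zone* of $UB^t$ gadgets of length $B$, followed by $2^b$ blanks. Number the gadgets $0,1,\dots$ from the right. Gadget $j$ is labelled *yes* if $jB=E(p,X'(p))$ for some $p$, and *no* otherwise. The zone has length $Z=UB^{t+1}$.

**The nondeterministic automaton.** $N_1$ uses the positions of its heads among the blanks as the counters of Lemma 2.2. It reads $\pi$ from $X'$ and runs it.

We must show how it finds $X'(p)$ with only $O(\log b)$ spare cells. The address $p$ is not written down; its bits are computed from the current query as needed. The automaton brings $(t+2)\log B$ cells, disjoint from the query, to the low end of the first counter. It regards them as digits $0,\dots,t+1$ in base $B$, guesses $\beta$, and proceeds as follows.

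1. Save digits $0$ and $t+1$, and set them to $B/2$ and $0$. Since $t<B$, some value is missing among digits $1,\dots,t$. Add one constant modulo $B$ to each of these digits so that none equals $B-1$, and save the constant.
2. Save the sum $S$ of the digits $j\in[1,t]$ with $e(p,\beta)_j=1$.
3. Walk the last head left over a nondeterministically chosen number $j$ of gadgets, incrementing the first counter at each step. Probe gadget $j$ for *yes*, displacing the first head. Return the last head to the first blank.
4. Abort unless digit $0$ is $B/2$ and the sum of step 2 is now $S+\ell+1$. Otherwise subtract $E(p,\beta)$, undo step 1, and use $\beta$ as the answer.

Step 3 adds $jB$ or $jB\pm U$. For large $b$, no carry passes digit $t+1$. If digit $0$ is unchanged, then the probe displaced nothing, so $jB=E(p',X'(p'))$ for some $p'$. That addition has no carries, so the sum grows by the inner product of $e(p,\beta)$ and $e(p',X'(p'))$. This equals $\ell+1$ exactly when the two strings are equal.

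Thus some branch survives, and every surviving branch has the correct answer and its memory intact. Hence $N_1$ accepts exactly when $\pi$ accepts with oracle $X$.

**The stored configurations.** Call the zone and the endmarkers the *walls*. Let $R=q(Z+2)$, so that $\log R=O(\sqrt b\log b)$. A head is *near* if it is within distance $R$ of a wall. The machine $A$ stores each position either in a *long* field of $b+O(1)$ bits or as a *short* offset from a wall. It follows the run of $M$ through configurations of two kinds.

- In a *wide* configuration, no head is on a wall and some head is adjacent to one. This takes $k-1$ long fields and $O(1)$ further bits.
- In a *narrow* configuration, one head is on a wall or about to step onto one, and a second head is near. This takes $(k-2)b+o(b)$ bits.

**Skipping periods.** Suppose that $M$ repeats a sequence of $T\le R$ steps, with displacement vector $\Delta$, until some head steps from the blanks onto a wall. Suppose also that exactly one of the heads on blanks, say head $i$, is stored as a short offset.

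Consider the number of whole periods before head $l$ would reach a wall. It is zero, or infinite, or the quotient by $|\Delta_l|$ of the head's distance from that wall, after a short correction. Comparing these numbers bit by bit, and then the steps within a period, $A$ finds the head $j$ that arrives first. It can then compute any bit of the number $\lambda$ of whole periods before that arrival.

It adds $\lambda\Delta_l$ to each long field with $l\ne j$. If $j=i$, it just updates the short offset of head $i$. If $j\neq i$, it converts the field of $j$ in place into $\lambda$ and the new short offset of $j$. It then multiplies $\lambda$ by $\Delta_i$ in place and adds the old position of $i$. All this takes $O(\log b)$ extra cells if $T\le q$ and the offset of $i$ is bounded, and $o(b)$ extra cells in general.

**From a wide configuration.** On blanks the motion of $M$ has a period $T\le q$. So $A$ can advance to the moment just before a head steps onto a wall. If another head is then near, the configuration is narrow.

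Otherwise the visit to the wall lasts fewer than $R$ steps and is blind. At the right endmarker its effect is a constant. At the left wall its effect is the same as if all labels were *no*. By Lemma 2.4, the exit state for ${\vdash}\,g_{\mathit{no}}^{\lambda U}$ is independent of $\lambda$ and the displacement is affine in $\lambda$. The machine finds the coefficients in $O(\log b)$ cells by trying $\lambda=1,2$. It adds the displacement for $\lambda=B^t$ in place, which gives a wide configuration. No query has been made.

**From a narrow configuration.** Here $A$ executes single steps, computing the symbols of the zone from $\pi$ and queries to $X$. It stops as soon as a step leaves no head on a wall, which gives a wide configuration, or at least two heads on walls, which gives a narrow one.

If neither happens in $R$ steps, one and the same head has stayed on a wall while the others scanned blanks. Its position and the state have repeated, so the motion has a period $T\le R$. The machine finds this period and skips as above. This gives a narrow configuration, within one period of a second head reaching a wall.

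The run of $M$ ends with all heads on $\vdash$, so $A$ sees its last step. The space used is $(k-1)b+O(|\pi|+\log s)$. Queries occur only while $(k-2)b+o(b)$ cells are in use, and this is below $\theta s$ because $\frac{k-2}{k-1}<\theta$. This proves Proposition 3.1. ∎

**Corollary 3.2.** *Assume (H). For every polynomial-time predicate and every $\varepsilon>0$, some machine, given $n$ and oracle access to the bits of an $n$-bit string, decides the predicate in $O(n^\varepsilon)$ cells.*

*Proof.* Fix $\eta>0$ and put $w=\lceil n^\eta\rceil$. Call a length-preserving map $F$ *cheap* if, for some constant $c$, a machine computes bit $i$ of $F(Y)$ from $(n,i)$ and oracle access to $Y\in\{0,1\}^n$ in $cw$ cells. We claim that the $\lfloor w^{1/3}\rfloor$-fold iterate of a cheap map is cheap.

Let $\pi_0$ return bit $i$ of its oracle, and put $s_0=2kcw$. Suppose that $\pi_j$ is $s_j$-bounded on every $Y$, with $s_j\ge s_0$, and returns bit $i$ of $F^j(Y)$. Modify $A$ so that it answers each of its queries by running the machine for $F$ in the cells between $\theta s_j$ and $s_j$, erasing them afterwards. There are at least $2cw$ such cells, and they are free at query times.

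Let $\pi_{j+1}$ be this fixed machine with argument $(n,s_j,\pi_j)$. It returns bit $i$ of $F^{j+1}(Y)$, and
$$|\pi_{j+1}|=|\pi_j|+O(\log n),\qquad s_{j+1}=s_j+O(|\pi_j|+\log n).$$
For $j\le w^{1/3}$ and large $n$, this gives $|\pi_j|\le\sqrt{s_j}$ and $s_j=O(w)$. A machine can therefore write down $\pi_j$ and run it in $O(w)$ cells, which proves the claim.

One step of a Turing machine, acting on $n$-bit encodings of configurations, is cheap. Applying the claim $\lceil4/\eta\rceil$ times gives a cheap map that performs at least $n$ steps. Take $n$ to be a polynomial that bounds both the running time and the length of the configurations, and take $\eta$ small enough. ∎

## 4 The second simulation

For a large integer $b$, put $a=4\lfloor b^{1/3}\rfloor$. A *grid program* is a machine with argument $b$ that also has $k$ *registers* with values in $[0,2^a)$, initially zero. It may increment or decrement a register, and may read any of its bits using $O(\log b)$ cells. Its oracle is a string $x$ of $2^{a/4}$ bits. To read $x_p$, it presents the $a/4$ bits of $p$ together with $a/4$ zero cells. Registers do not count as cells.

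**Proposition 4.1.** *Assume (H). There are a machine $K$ and a constant $c$ such that, for all large $b$ and all $x$, some oracle $\mathcal T_x$ satisfies the following.*

1. *A fixed machine computes $\mathcal T_x$ in $O(a)$ cells, given $b$ and access to $x$.*
2. *$K$ with argument $b$ is $((k-1)(a+b)+c\log b)$-bounded on $\mathcal T_x$.*
3. *Suppose $x$ begins with the code of a grid program $\gamma$ that halts on $x$ within $(k-1)b-c(|\gamma|+\log b)$ cells. Then $K$ gives the same answer as $\gamma$.*

As before, we define a fixed $\mathrm{2NFA}_k$ $N_2$, and $K$ simulates a reversible equivalent $M$ of it. Let $q$ be the number of states of this $M$, and let $d$ be the constant length of the gadgets chosen for it.

**The input.** Put $Q=2^{2a}$ and $P=Q^2$. A *tile* is a word of length $P$, made of $Q$ segments of length $Q$, each starting with a mark. The first segment starts with a gadget, whose first symbol serves as its mark. The second segment is a *ruler*: its $j$th position shows the binary digit of $j$ of weight $2^v$, where $2^v$ is the largest power of two dividing $U$. All other positions are blank. Thus a tile has at most $3Q$ non-blank positions.

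Put $\ell=4(k+1)a$ and $w=b-4a-\ell$. We number consecutive tiles in binary, and split a tile number into its *top* $a+1$ bits, its *middle* $w$ bits and its *bottom* $\ell$ bits. The *special* tiles are those numbered
$$(r,\;0,\;2^{\ell-1}+p),\qquad 0\le r\le2^a,\quad 0\le p<2^{a/4}.$$
The label of such a tile tells $x_p$, whether $p=0$, whether $p<a$, and, if $p<a$, bit $p$ of $r$. All other tiles carry a *default* label. The special tiles with $p=0$ are the *posts*. Consecutive posts start $2^b$ positions apart.

The input is cut from this sequence of tiles. Its endmarkers replace the first symbols of two tiles: the second before the first special tile, and the second after the last one.

**The nondeterministic automaton.** A head at the start of a tile can read its label, using any other head as a helper. To *measure* the helper, it advances along the ruler while the helper retreats to its mark. It reads the digit there, and both heads retrace their steps. This yields the digit of weight $2^v$ in the helper's position, and a displacement by $\pm U$ changes that digit.

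So the head measures, guesses a label, probes for it, and measures again, aborting if the measurements differ. Exactly the correct guess can survive, and the helper is then back where it was. We may therefore treat labels as visible to $N_2$.

The automaton moves all heads off the endmarker to the next tile, and then to the first post. From then on, the number of the last post at or before head $l$ represents register $l$. The distance from the start of that post is the $l$th counter of Lemma 2.2. With these counters, $N_2$ runs a universal machine on the grid program at the start of $x$.

To operate on register $l$, head $l$ first hands its counter to the head whose counter is zero, and takes it back afterwards. In between it stands at a post. An increment or decrement is a walk to a neighbouring post.

To read bit $p$ of the register, the head walks a guessed number $p'<a$ of tiles to the right; the labels enforce this bound. For each tile it adds 1 to a cleared field at the low end of the first counter. It reads the label and returns to the post. Then $N_2$ aborts unless $p'=p$, and clears the field. It reads $x_p$ in the same way, walking over special tiles only and using the zero cells supplied with the query.

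Under the hypothesis of item 3, $N_2$ therefore accepts exactly when $\gamma$ does.

**The stored configurations.** Put $h=qd+2$. A configuration of $M$ is

- *free* if no head is on a special gadget or an endmarker;
- *$t$-close* at head $i$ if head $i$ is within distance $t$ of an endmarker, or is within distance $t$ of a special gadget while another head is within distance $t$ of a non-blank position;
- an *arrival* of head $i$ if head $i$ is adjacent to an endmarker, or is adjacent to a special gadget while another head is within distance $h$ of a non-blank position.

The machine $K$ stores only configurations that are $h$-close, or are free and $2h$-close. It chooses a head $i$ witnessing this, called the *anchor*.

The *phase* of a configuration consists of its state and its head positions modulo $P$. Its *type* $\omega$ consists of $i$, the tile number of head $i$, and the phase. There are $O(P^{k-1})$ types near the endmarkers. There are at most $Q$ special gadgets, so the other types number $O(Q\cdot Q\cdot P^{k-2})=O(P^{k-1})$.

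The machine stores the rank of $\omega$ among all types, and the tile numbers $n_l$ of the heads $l\ne i$. This takes
$$(k-1)\cdot4a+(k-1)(a+1+w+\ell)+O(1)=(k-1)(a+b)+O(1)$$
bits. It remains to follow the run with $O(\log b)$ extra cells. We use two kinds of hops, and collect in $\mathcal T_x$ all the tables that they consult.

**Short hops.** If the stored configuration is an arrival or is not free, then it is $h$-close. In this case $K$ advances to the first later configuration that is free or $h$-close.

Suppose this takes more than one step. Then, after the first step, one head is on a special gadget and the others scan blanks until the hop ends. If that head leaves the gadget during the hop, it does so within $qd$ further steps, and the result is free and $2h$-close. If it stays longer, the motion is periodic. Since the run ends, another head must be drifting, and it comes close to a mark within $O(Q)$ steps. So a short hop takes fewer than $P$ steps and ends in a configuration that can be stored.

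Only tiles with middle 0 are at or next to special tiles or endmarkers. Hence the hop is determined by $\omega$, the tops and bottoms of the $n_l$, and the bits that tell which middles are zero. By Lemma 2.3, $K$ replaces these $O(a)$ bits in place. The replacement consists of the new type and, for each head other than the new anchor, its top, its new bottom, and a carry in $\{-1,0,1\}$. Then $K$ adds the carries. If the anchor changes, both the old and the new anchor have middle 0, so one zero field simply changes owner.

**Long hops.** If the stored configuration is free and is not an arrival, $K$ advances to the first arrival.

This arrival can be computed on the *background*, the two-way infinite sequence of default tiles. Indeed, a step from a free non-arrival either leads to a free configuration or enters a special gadget. In the second case all other heads are farther than $h$ from non-blank positions. The visit is then blind, both on the input and on the background. Neither visit contains an arrival before its exit, and both exit in the same configuration, because gadgets are twins.

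On the background, a step permutes the phases. So the current phase recurs after some $T\le qP^k$ steps, during which head $l$ moves by $\Delta_l$ tiles. Both $T$ and $\Delta$ depend only on the cycle of the phase. Put $D_l=\max(1,|\Delta_l|)$ and $\varepsilon_l=\operatorname{sign}\Delta_l$. Within a period, a head moves at most $qP^{k-1}+1$ tiles, which is far fewer than $2^\ell=P^{k+1}$.

Let $t_j\le\infty$ be the time of the first arrival of head $j$ in the background run. It depends only on the phase and the tile number of head $j$, and so does the type of that arrival with anchor $j$. For $j=i$, both are functions of $\omega$. For $j\ne i$, write
$$n_j=(r,Y,z),\qquad Y=\mu D_j+\rho,\quad 0\le\rho<D_j,$$
and define the *key* $\kappa=(\omega,j,r,z,\rho,[Y=0])$. It has $O(a)$ bits.

*Claim.* The key determines whether $t_j$ is finite. If it is, the key determines the type $\omega'$ of the arrival and the number $t_j+\varepsilon_j2^\ell T\mu$.

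If $Y=0$, the key determines $n_j$ and the claim is clear. For fixed $r$, all tiles with $Y\ne0$ lie in an interval at least $2^{\ell-2}$ tiles away from every special tile and endmarker. If $\Delta_j=0$, head $j$ never arrives from there. Otherwise, take two starts with the same key whose values of $\mu$ differ by $e>0$. The run from one of them reaches the phase and tile number of the other after $2^\ell e$ periods. On the way, head $j$ stays within one period's travel of the interval, so it does not arrive. This proves the claim.

Now $K$ divides all the stored middles in place. It looks up bits of $T$ and of the numbers in the claim, and compares the $t_j$ bit by bit. It selects a head $j$ with least $t_j$ and undoes the other divisions.

If $j=i$, all displacements are functions of $\omega$. The machine adds them to the $n_l$ and replaces $\omega$ using Lemma 2.3.

If $j\ne i$, the claim gives the new tile numbers as
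$$n_l'=n_l+G_l(\kappa)-\varepsilon_j2^\ell\mu\Delta_l \tag{1}$$
for certain integers $G_l(\kappa)$. For $l\ne i,j$, the machine performs this addition in place.

It remains to turn $(\omega,n_j)$ into $(\omega',n_i')$. Write
$$n_i'=2^\ell(\mu'D_i+\rho')+z',\qquad 0\le\rho'<D_i,\quad 0\le z'<2^\ell.$$
Since $n_i$ is part of $\omega$, equation (1) shows that $z'$ and $\rho'$ depend only on $\kappa$, and that $\mu'=G(\kappa)-\varepsilon_i\varepsilon_j\mu$ for some integer $G(\kappa)$. The machine proceeds in three steps.

1. It turns the low $w-\ell$ bits of $\mu$ into those of $\mu'$ in place, and keeps the carry.
2. By Lemma 2.3, it replaces $\kappa$, the remaining bits of $\mu$ and the carry by $\omega'$, $z'$, $\rho'$ and the remaining bits of $\mu'$. Each side consists of a type and $a+2\ell+O(1)$ further bits.
3. It recombines $\mu'$ and $\rho'$ in place. It can look up $D_i$ from $\omega'$, whose phase lies on the same cycle as before.

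This completes the long hop. No hop skips a configuration with a head on an endmarker, so $K$ sees the end of the run. This proves items 2 and 3.

**The tables.** Every query above has $O(a)$ bits. Types can be ranked by enumeration, and short hops and cycles of phases can be followed step by step, all in $O(a)$ cells.

To compute the numbers attached to a key, take the start with $\mu=0$ if $Y=0$, and with $\mu=1$ otherwise. Enumerate the types of arrivals of head $j$ whose phase is on the cycle. For each, solve a linear equation for the number of whole periods, and keep the type that occurs first. This needs only sums, comparisons, and multiplications and divisions by $O(a)$-bit numbers. The long operands have $O(b)$ bits and are recomputed bit by bit, so $O(a)$ cells suffice. Lemma 2.3 gives the same bound for the assignment tables. This proves item 1, and with it Proposition 4.1. ∎

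## 5 The third simulation

Let $\pi$ be $K$ with argument $b$, and let $\pi^*$ be the program that Proposition 3.1 gives for it and its space bound. It does not depend on $x$, and it halts on every $\mathcal T_x$. We write its configurations (state, head position and tape) as strings of length
$$s=(k-1)(a+b)+O(\log b).$$

**Proposition 5.1.** *Assume (H). There is a constant $c'$ such that, for every integer $C\ge1$, some grid program $\gamma$ has the following property. For all large $b$ there is a* seed *of length polynomial in $b$ such that, whenever $x$ begins with the code of $\gamma$ followed by the seed, $\gamma$ halts on $x$ within $(k-1)b-(C-c')\log b$ cells. Its answer is the opposite of the answer of $\pi^*$ on $\mathcal T_x$.*

The difficulty is that rewriting a register seems to require a buffer of $a$ cells to hold its intended value. We arrange that the top $J=C\lceil\log b\rceil$ bits of the registers change only when the simulated configuration is compressible. Then a buffer of $a-J$ cells suffices.

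**The landmarks.** Split a configuration as $v=(y,u,z)$, where $y$ and $u$ are the last cells of the tape, $|y|=kJ$ and $|u|=(k+1)J$. We will choose two functions $\varphi$ and $\psi$, with values of $(k+1)J$ and $kJ$ bits respectively.

Call $v$ a *landmark* if it is halting, or $u=0$, or $u=\varphi(y,z)$. The *colour* of a landmark $v$ is $\psi(v)$. In the actual run, the initial configuration and all query configurations have $u=0$, so they are landmarks.

Put $L=s\,4^{(k+1)J}$. The *target* of $v$ is the first landmark among the $L$ consecutive configurations starting with $v$. It is undefined if there is none, or if a query or an invalid configuration comes first. Thus targets do not depend on the oracle. We need two properties.

- (a) Any $L$ distinct configurations that follow one another without queries include a landmark.
- (b) For each $(u,z)$ and each colour, fewer than $s$ distinct landmarks of that colour are targets of configurations $(y,u,z)$.

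Let $\varphi$ and $\psi$ be truncations of two independent random polynomials of degree less than $L$ over $\mathrm{GF}(2^s)$. The values of each are uniform and $L$-wise independent.

A sequence as in (a) contains at least $s2^{|u|}$ distinct pairs $(y,z)$. So it has no landmark with probability at most $e^{-s}$, and there are at most $2^s$ such sequences. For fixed $\varphi$, a given case of (b) fails with probability at most $\binom{2^{kJ}}{s}2^{-kJs}\le1/s!$, and there are $2^s$ cases.

So for large $b$ some choice has both properties. Its coefficients, with a polynomial defining the field, form the seed. The properties do not involve the oracle, so they remain true when the seed is written into $x$. By (a), every configuration of the actual run has a target.

**The records.** Suppose $v=(y,u,z)$ has a target, of colour $\chi$. Its *record* is $(\chi,u,z,i)$, where $i<s$ is the lexicographic rank of that target among the landmarks counted in (b). Note that $y$ is omitted.

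To *decode* a record, try all $y$ to identify the target, and choose the least $y$ among those that reach it soonest. The result has the same target as $v$ and reaches it no later. Since $L$ and $2^{kJ}$ are polynomial in $b$, records can be computed and decoded in polynomial time from the seed.

The program $\gamma$ keeps one record. The top $J$ bits of the $k$ registers hold $\chi$. Their other bits hold the first $k(a-J)$ cells of the simulated tape. The tape of $\gamma$ holds the rest of $(u,z)$, a buffer of $a-J$ cells, and a scratch area containing $i$. The number of cells is
$$s-kJ-k(a-J)+(a-J)+O(\log b)=(k-1)b-J+O(\log b).\tag{2}$$

The buffer has two uses.

- By Corollary 3.2, $\gamma$ can compute in it any bit of a fixed polynomial-time function of the stored data and the seed. With a small enough exponent this takes at most $a/4$ cells, and reading $x$ takes another $a/2$. There is still room for $O(J)$ bits of output.
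- To change one of the low $a-J$ bits of a register, $\gamma$ copies these bits to the buffer and changes the copy. It then increments or decrements the register until they agree.

The exponent in the first use depends on $C$, but this affects only the finite control. The scratch area holds a fixed number of indices and head positions. Hence the constant in (2) is independent of $C$.

**An ordinary step.** Suppose the record decodes to a configuration $v$ that is not a landmark. Its successor has the same target, hence the same colour. The record of the successor differs from the stored one only in $i$, the state, the head position, and at most one tape bit. The program computes these $O(\log b)$ bits into its scratch area and then writes them.

Each such step brings the decoded configuration closer to its target. So the target is eventually reached, even if decoding leaves the actual run on the way.

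**A step from a landmark.** Suppose the record decodes to a landmark $v=(y,u,z)$. By induction, $v$ belongs to the actual run. If it is halting, $\gamma$ gives the opposite answer. If it makes a query, then by Proposition 3.1 the last $\Omega(b)$ cells of the simulated tape are zero. The program uses $O(a)$ of those lying in $z$ to compute the answer from $x$, by item 1 of Proposition 4.1, and then clears them.

Let $v'$ be the successor of $v$. The program installs the record of $v'$ as follows.

1. Note whether $u=0$. Compute $y$ and write it over $u$. Since $u$ is $0$ or $\varphi(y,z)$, the configuration $v$ can now be recovered without the colour. Moreover, $J$ cells of the field of $u$ are free.
2. For each register in turn, compute its $J$ bits of the new colour into these free cells, and copy its low bits to the buffer. Increment or decrement the register until it equals this $a$-bit number.
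3. Compute the remaining $O(\log b)$ bits of change into the scratch area. Recompute $u$, write it back, and apply the changes.

At the start, $\gamma$ writes down the initial configuration of $\pi^*$, for which $y=u=0$, and enters this routine at step 2. This proves Proposition 5.1. ∎

**The contradiction.** Choose $C\ge c'+2c$ and let $\gamma$ be given by Proposition 5.1. Take $b$ so large that all the preceding statements apply, that $|\gamma|\le\log b$, and that the code of $\gamma$ and the seed fit into $2^{a/4}$ bits. Let $x$ consist of these two strings, padded with zeros.

Then $\gamma$ halts on $x$ within $(k-1)b-c(|\gamma|+\log b)$ cells. By Propositions 4.1 and 3.1, its answer equals that of $\pi^*$ on $\mathcal T_x$. By Proposition 5.1, its answer is the opposite. So (H) is false, and Theorems 1.1 and 1.2 follow. ∎

## 6 Conclusion

Nondeterminism increases the power of two-way finite automata for every fixed number of heads greater than one, and it can make their descriptions non-recursively shorter. Hypothesis (H) was applied only to $N_1$ and $N_2$, so the disjoint union of their languages is an explicit witness. The argument does not cover unary inputs or heads that sense each other. Nor does it show that $k+1$ deterministic heads are insufficient.

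## Appendix

**Proof of Lemma 2.1.** We may assume that each state $p$ determines the move $m(p)$ made on entering it, and that no transition leaves the tape. We may also assume that the automaton rejects by looping, that it enters its accepting state $f$ only with all heads on $\vdash$, and that $m(f)=m(p_0)=0$ for the start state $p_0$.

Fix an input. Form a graph whose vertices are the pairs $[p,\xi]$ of a state and a vector of positions on the tape. Whenever $\xi$ and $\xi-m(p)$ are on the tape, draw an edge labelled $p$ from $[p,\xi-m(p)]$ to $[p',\xi]$, where $p'$ is the state entered from $p$ on the symbols at $\xi$. For $p=f$, let the edge end in a new sink instead. Every vertex has at most one outgoing edge.

At each vertex, order the incident edges cyclically: the incoming ones by label, then the outgoing one. Walk through the graph, always leaving a vertex by the next edge in this order. Use a state $p^+$ with move $m(p)$ to traverse an edge labelled $p$ forwards, and a state $p^-$ with move $-m(p)$ to traverse it backwards. For each tuple of scanned symbols, the next state is an injective partial function of the current one. Extend it arbitrarily to a permutation.

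Start in $p_0^+$ with all heads on $\vdash$. The walk is periodic, so it returns to this configuration. If the original automaton accepts, the component of the start is a tree, and the walk meets $f^+$ before it returns. Otherwise the component has no edge labelled $f$. Designate $f^+$ as accepting and $p_0^+$ as rejecting. ∎

**Proof of Lemma 2.2.** With the last counter as an auxiliary, each other counter acts as a circular tape of $b$ bits.

To rotate one way, transfer the counter at double speed. If the auxiliary would overflow, reset it to zero instead. This removes the top bit and makes room for a chosen bottom bit.

To rotate the other way, transfer at half speed. This removes the bottom bit and inserts a top bit 0. To insert a 1 instead, complement the counter before and after. Complementation is a transfer to an auxiliary that counts down from its maximum.

On the first circle keep a scratch area of $O(\log b)$ bits, in a block code with delimiters. The control moves this area around the circle by carrying data bits from one of its ends to the other. Initially it places a single 1 behind the area and travels once around, enlarging the area as needed; this measures $b$. Afterwards the area records the rotation of every circle, which gives random access to the remaining $(k-1)b-O(\log b)$ bits. Swapping cells and parking the area in the top bits gives the last assertion. ∎

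**Proof of Lemma 2.3.** Identify strings with integers. Call a map $g$ from a set of $n$-bit integers to $n$-bit integers *contracting* if $0\le g(v')-g(v)\le v'-v$ whenever $v<v'$. Let $H_i(v)$ consist of the high $n-i$ bits of $v$ and the low $i$ bits of $g(v)$.

If $H_i(v)=H_i(v')$, then $g(v)$ and $g(v')$ differ by less than $2^i$ and are congruent modulo $2^i$. So they are equal. Hence one assignment turns $H_i(v)$ into $H_{i+1}(v)$, and $n$ assignments compute $g$. If $g$ is injective, then $H_i(v)$ also determines $v$, so $n$ assignments compute $g^{-1}$.

Let $r_i(v)$ be the rank of $v$ when all $n$-bit integers are sorted by the pair $(f(v)\bmod2^i,\,v)$. Then $r_0(v)=v$. Given $r_i(v)$, put bit $i$ of $f(v)$ in the spare cell. For each value of that bit, the map $r_i(v)\mapsto r_{i+1}(v)$ is contracting. So we reach $r_n(v)$ in $O(n^2)$ assignments.

The map from $r_n(v)$ to the rank of $f(v)$ in the image of $f$ is contracting. The map from that rank to $f(v)$ is the inverse of an injective contracting map. This completes the computation. All ranks and assignments can be found by enumeration and counting in space $O(n)$. ∎

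## References

1. A. Bebják, I. Štefáneková. Nondeterminism is essential for reversal-bounded two-way multihead finite automata. *Kybernetika* 24, 1988.
2. F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. *Proc. Natl. Acad. Sci. USA* 32, 1946.
3. H. Buhrman, R. Cleve, M. Koucký, B. Loff, F. Speelman. Computing with a full memory: catalytic space. *STOC*, 2014.
4. S. Burckel, E. Gioan, E. Thomé. Computation with no memory, and rearrangeable multicast networks. arXiv:1310.5380.
5. M. Chrobak. Nondeterminism is essential for two-way counter machines. *MFCS*, 1984.
6. J. Cook, S. Ghentiyala, I. Mertz, E. Pyne, N. S. Sheffield. The structure of in-place space-bounded computation. arXiv:2510.12005.
7. P. Ďuriš, Z. Galil. Fooling a two-way automaton or one pushdown store is better than one counter for two-way machines. *Theoret. Comput. Sci.* 21, 1982.
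8. J. Hartmanis. On non-determinancy in simple computing devices. *Acta Inform.* 1, 1972.
9. J. Hartmanis. On the succinctness of different representations of languages. *SIAM J. Comput.* 9, 1980.
10. M. Holzer, M. Kutrib, A. Malcher. Multi-head finite automata: characterizations, concepts and open problems. *EPTCS* 1, 2009. arXiv:0906.3051.
11. C. Kapoutsis. From $k+1$ to $k$ heads the descriptive trade-off is non-recursive. *DCFS*, 2004, 213–224.
12. A. Kondacs, J. Watrous. On the power of quantum finite state automata. *FOCS*, 1997.
13. T. Lin. Resolution of the linear-bounded automata question. arXiv:2110.05942.
14. B. Monien. Two-way multihead automata over a one-letter alphabet. *RAIRO Inform. Théor.* 14, 1980.
15. K. Morita. A deterministic two-way multi-head finite automaton can be converted into a reversible one with the same number of heads. *Reversible Computation*, 2012.
16. OpenAI. An exponential two-way deterministic state lower bound for one-way liveness. Preprint, github.com/openai/math, 2026.
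17. W. Paul, N. Pippenger, E. Szemerédi, W. Trotter. On determinism versus non-determinism and related problems. *FOCS*, 1983.
18. M. Sipser. Halting space-bounded computations. *Theoret. Comput. Sci.* 10, 1980.
19. D. Slepian, J. Wolf. Noiseless coding of correlated information sources. *IEEE Trans. Inform. Theory* 19, 1973.
20. I. H. Sudborough. On tape-bounded complexity classes and multihead finite automata. *J. Comput. System Sci.* 10, 1975.
21. A. Yao, R. Rivest. $k+1$ heads are better than $k$. *J. ACM* 25, 1978.
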